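# A short proof of the Krupski–Plebanek dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krupski and Plebanek proved that, for every cardinal $\kappa$ of uncountable cofinality, a nonempty compact convex set of Radon probability measures contains a point of character $<\kappa$ or a measure of Maharam type $\ge\kappa$. We give a three-paragraph proof of a sharper statement: every such set contains a measure whose character is at most its own Maharam type. The proof uses one maximal separated family of continuous functions. Of integration, it needs only linearity and positivity.

## 1. Introduction

Let $K$ be a compact Hausdorff space and $C(K)$ the space of continuous real functions on $K$. Let $P(K)\subseteq C(K)^*$ be the space of Radon probability measures with the weak\* topology, and write $\mu(f)=\int f\,d\mu$.

For $\mu\in M\subseteq C(K)^*$, the *character* $\chi(\mu,M)$ is the least size of a neighbourhood base at $\mu$ in $M$. As in [4], the *Maharam type* $\operatorname{mt}(\mu)$ of a positive measure $\mu$ is the least size of a dense subset of $L_1(\mu)$. With this definition, $\operatorname{mt}(\mu)$ is infinite for every $\mu\in P(K)$.

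### Previous results

**Theorem A** (Krupski and Plebanek [4, Theorem 2.2]). *Let $\kappa$ be a cardinal of uncountable cofinality, and let $M\subseteq P(K)$ be nonempty, compact and convex. Then at least one of the following holds:*

- (D1) *there is $\mu\in M$ with $\chi(\mu,M)<\kappa$;*
- (D2) *there is $\mu\in M$ with $\operatorname{mt}(\mu)\ge\kappa$.*

This generalizes Borodulin-Nadzieja's theorem that every Boolean algebra carries a uniformly regular measure or a nonseparable one [1, Theorem 4.6]. It was also inspired by a theorem of Haydon, Levy and Odell on sequences without weak\* convergent convex block subsequences [3, Corollary 3C]. For a survey of the spaces $P(K)$, see [5].

The simplest earlier proof of Theorem A that I know is the original one. It combines a lemma of Douglas [2], a simultaneous transfinite construction of measures and functions, and a final pigeonhole argument.

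### What is new

We prove the following statement directly.

**Theorem 1.** *Every nonempty compact convex set $M\subseteq P(K)$ contains a measure $\mu$ such that*
$$\chi(\mu,M)\le \operatorname{mt}(\mu).$$

Theorem A follows at once. If this $\mu$ has type at least $\kappa$, it witnesses (D2), and otherwise it witnesses (D1). Thus one measure settles the dichotomy for all cardinals $\kappa$, with no assumption on cofinality.

The main contribution is the proof, which is given in full in Section 2. Section 3 compares it with the original proof. Section 4 records extensions to states of $C^*$-algebras and to signed measures.

## 2. Proof of Theorem 1

For $F\subseteq C(K)$, consider the closed set
$$M_F=\{\mu\in M:\ \mu(|f-g|)\ge 1\ \text{ for all distinct } f,g\in F\}.$$
We have $M_\emptyset=M\ne\emptyset$. If $(F_i)$ is a chain with every $M_{F_i}$ nonempty, then $M_{\bigcup_i F_i}=\bigcap_i M_{F_i}$ is nonempty by compactness. So Zorn's lemma gives a set $F$ that is maximal under inclusion subject to $M_F\neq\emptyset$. Fix any $\mu\in M_F$. The open balls of radius $1/2$ in $L_1(\mu)$ centred at the members of $F$ are pairwise disjoint, so $|F|\le\operatorname{mt}(\mu)$.

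We claim that $\mu$ is determined within $M$ by its values on
$$D=F\cup\{|f-g|: f,g\in F\}.$$
Suppose that $\nu\in M$ agrees with $\mu$ on $D$. Then $\lambda=(\mu+\nu)/2$ belongs to $M$ and also agrees with $\mu$ on $D$, so $\lambda\in M_F$. For every $h\in C(K)$ there is $f\in F$ with $\lambda(|h-f|)<1$, since otherwise $h\notin F$ and $\lambda\in M_{F\cup\{h\}}$, contrary to maximality. As $\mu(f)=\nu(f)$, we get
$$|(\mu-\nu)(h)|=|(\mu-\nu)(h-f)|\le(\mu+\nu)(|h-f|)<2. \tag{1}$$
A linear functional whose absolute value is less than $2$ on the whole space is zero. Hence $\nu=\mu$.

By the claim, $\{\mu\}$ is the intersection of the closed neighbourhoods
$$\{\nu\in M:\ |\nu(d)-\mu(d)|\le 1/n\},\qquad d\in D,\quad n=1,2,\dots$$
By compactness, every open set containing $\mu$ contains a finite intersection of them. These finite intersections therefore form a neighbourhood base, and
$$\chi(\mu,M)\le\max(\omega,|F|)\le\operatorname{mt}(\mu).\qquad\blacksquare$$

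## 3. Comparison with the original proof

Two ingredients are inherited. The test functions $f$ and $|f-g|$ come from [4]. Passing to the midpoint of two measures that agree on a family of functions is Douglas's idea [2], also used in [4]. The fact that a maximal separated set is a net is, of course, standard.

The new step is to fix the separation constant in advance and to maximize over families in the whole space $C(K)$, *leaving the measure unspecified*. A fixed constant loses nothing, because (1) applies to every multiple of $h$. It also makes separation a closed condition on the measure, so that compactness handles chains. The maximal family is then a $1$-net of $C(K)$ for all measures in $M_F$ simultaneously, including the midpoint $\lambda$.

This removes the following parts of the proof in [4].

1. **The coherent sequence of measures.** The original proof constructs measures $\mu_\alpha$ and functions $f_\alpha$ together, by a recursion of length $\kappa$ with two inductive conditions. At each stage it uses the failure of (D1) to find two distinct measures that preserve all the integrals fixed earlier. Here Zorn's lemma is applied to sets of functions alone, and no integrals have to be preserved along a chain. The measure is chosen once, arbitrarily from $M_F$.

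2. **The measure-theoretic tools.** The original proof obtains each new function from Douglas's lemma, proved there with the Radon–Nikodym theorem, and from the density of $C(K)$ in $L_1(\mu)$. Here the triangle inequality in (1) is enough.

3. **The final extraction.** The original construction gives separation constants $\varepsilon_\beta>0$ that vary with the stage. A uniformly separated subfamily of size $\kappa$ is then extracted using $\operatorname{cf}\kappa>\omega$. Here the family is $1$-separated by definition, and $\kappa$ never appears.

## 4. Two extensions

Nothing in this section is needed for Theorem 1 or Theorem A.

### States

The argument does not depend on commutativity. For a state $\mu$ of a $C^*$-algebra $A$, let $H_\mu$ be its GNS space, that is, the Hausdorff completion of $A$ under the seminorm $\mu(x^*x)^{1/2}$.

**Proposition 2.** *Every nonempty weak\* compact convex set $M$ of states of $A$ contains a state $\mu$ such that $\chi(\mu,M)$ is at most the density character of $H_\mu$.*

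*Proof.* Repeat Section 2 with $A$ in place of $C(K)$ and $(f-g)^*(f-g)$ in place of $|f-g|$. The maximal family $F$ is $1$-separated in $H_\mu$, which gives the bound on $|F|$. Only (1) needs to be changed. Given $h\in A$, maximality gives $f\in F$ such that $x=h-f$ satisfies $\lambda(x^*x)<1$. By the Cauchy–Schwarz inequality for states,
$$|(\mu-\nu)(h)|^2=|\mu(x)-\nu(x)|^2\le 2\mu(x^*x)+2\nu(x^*x)=4\lambda(x^*x)<4.$$
Hence $\mu=\nu$, and the proof ends as before. $\blacksquare$

### Signed measures

Positivity of the measures can be dropped, and the point can be found in any prescribed nonempty $G_\delta$ set. We write $|\mu|$ for the variation of a signed measure $\mu$.

**Corollary 3.** *Let $M\subseteq C(K)^*$ be weak\* compact and convex. Every nonempty $G_\delta$ subset $G$ of $M$ contains a measure $\mu$ with*
$$\chi(\mu,M)\le\max(\omega,\operatorname{mt}(|\mu|)).$$

*Proof.* We first pass to a subset on which the norm is constant. Fix $\rho\in G$. Since $G$ is a $G_\delta$, there is a countable $E\subseteq C(K)$ such that
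$$N_0=\{\nu\in M:\nu|_E=\rho|_E\}\subseteq G.$$
Given $N_n$, let $r_n=\sup\{\|\nu\|:\nu\in N_n\}$, which is finite by the uniform boundedness principle. Choose $\nu_n\in N_n$ and $g_n\in C(K)$ with $\|g_n\|\le1$ and $\nu_n(g_n)>r_n-2^{-n}$. Put
$$N_{n+1}=\{\nu\in N_n:\nu(g_n)=\nu_n(g_n)\}.$$
Then $N=\bigcap_nN_n$ is a nonempty compact convex $G_\delta$ subset of $M$. The norm varies by at most $2^{-n}$ on $N_{n+1}$, so it has a constant value $r$ on $N$.

In a compact Hausdorff space, a point that is the intersection of $\tau\ge\omega$ open sets has character at most $\tau$. Therefore
$$\chi(\mu,M)\le\max(\omega,\chi(\mu,N))\qquad\text{for all }\mu\in N. \tag{2}$$
If $r=0$, then $N=\{0\}$ and we are done. Otherwise define $T:N\to P(K)$ by $T\nu=|\nu|/r$. This map has three properties.

- *It is affine.* For $\mu,\nu\in N$ and $t\in[0,1]$ we have $|t\mu+(1-t)\nu|\le t|\mu|+(1-t)|\nu|$. Both sides have total mass $r$, so they are equal.

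- *It is injective.* Suppose $\mu,\nu\in N$ and $|\mu|=|\nu|=\sigma$. Write $\mu=u\sigma$ and $\nu=v\sigma$, where $u,v$ take the values $\pm1$. Since $T$ is affine, $|u+v|=2$ holds $\sigma$-almost everywhere. Hence $\mu=\nu$.

- *It is continuous.* For $f\in C(K)$ with $0\le f\le1$, the function
$$\nu\mapsto|\nu|(f)=\sup\{\nu(g):g\in C(K),\ |g|\le f\}$$
is lower semicontinuous. On $N$ it equals $r-|\nu|(1-f)$, so it is also upper semicontinuous there.

Thus $T$ is a homeomorphism of $N$ onto a compact convex subset of $P(K)$. Theorem 1, applied to $T(N)$, gives $\mu\in N$ with $\chi(\mu,N)\le\operatorname{mt}(|\mu|)$. Now apply (2). $\blacksquare$

## References

[1] P. Borodulin-Nadzieja, *Measures on minimally generated Boolean algebras*, Topology Appl. 154 (2007), 3107–3124.

[2] R. G. Douglas, *On extremal measures and subspace density*, Michigan Math. J. 11 (1964), 243–246.

[3] R. Haydon, M. Levy and E. Odell, *On sequences without weak\* convergent convex block subsequences*, Proc. Amer. Math. Soc. 100 (1987), 94–98.

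[4] M. Krupski and G. Plebanek, *A dichotomy for the convex spaces of probability measures*, Topology Appl. 158 (2011), 2184–2190; arXiv:1104.1451.

[5] G. Plebanek, *A survey on topological properties of $P(K)$ spaces*, Japan. J. Math. 19 (2024), 143–180.
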